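# Algebraic independence over the reals of several models of set theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fatalini and Schindler proved that, after adding finitely many mutually generic Cohen reals, ℝ has transcendence degree 𝔠 over the field generated by the reals of the proper subproducts. Schilhan extended this to finite products of arbitrary forcings that add reals. We prove a dichotomy for products of any length and support, for measure products, and for any family of subproducts: either every real lies in one of the subproducts, or a perfect set is algebraically independent over the field their reals generate. We confirm Schilhan's suggestion that $e^{r_0\cdots r_{n-1}}$ is an explicit transcendental. In a Cohen extension we remove mutual genericity altogether, obtaining a perfect independent set over any countably many proper intermediate models. This last result fails in a random extension, already for two models.

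## 1. Known and new results

Models are transitive models of ZFC. We write $\mathbb R^M$ for the reals of $M$, and $\mathbb Q(S)$ for the field generated by $S$.

### Known results

De Bondt and, independently, Glazer observed that if $M\subseteq W$ and $\mathbb R^M\neq\mathbb R^W$, then in $W$ the transcendence degree of $\mathbb R$ over $\mathbb R^M$ is $\mathfrak c$ (see [FS]).

Answering a question from [KS], Fatalini and Schindler [FS] proved the following theorem when every $\mathbb P_i$ is Cohen forcing. The general case is due to Schilhan and is the strongest previous result I know of.

> **Theorem** (Schilhan [S, Theorem 1.1]). Let $\mathbb P_0,\dots,\mathbb P_{n-1}$ be forcings that add reals, and let $G=G_0\times\dots\times G_{n-1}$ be generic over $V$ for their product. In $V[G]$, the field $\mathbb R$ has transcendence degree $\mathfrak c$ over the field generated by $\bigcup_{a\subsetneq n}\mathbb R^{V[G_i:\,i\in a]}$.

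That proof gives no explicit transcendental. In his closing remark, Schilhan proposes $e^{r_0\cdots r_{n-1}}$ as a candidate, where $r_i\in V[G_i]\setminus V$.

### New results

An **independent system** over $V$ with index set $I\in V$ is a generic $G=\langle G_i:i\in I\rangle$ of one of the following two kinds.

* **(P)** $G$ is generic for a product of arbitrary forcings $\mathbb P_i$, with supports in an ideal of $V$ containing the finite subsets of $I$. Full support is allowed.
* **(M)** $G$ is a random point over $V$ of a product $\prod_{i\in I}2^{\kappa_i}$ with the usual product measure.

For $a\in\mathcal P(I)^V$ put $V_a=V[G{\restriction}a]$. Kind (M) includes mutually random reals, which are not mutually generic in the sense of product forcing.

**Theorem 1.** *Let $G$ be an independent system, let $\mathcal A\in V[G]$ be a nonempty subset of $\mathcal P(I)^V$, and put $S=\bigcup_{a\in\mathcal A}\mathbb R^{V_a}$. The following hold in $V[G]$.*

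*(a) If $P\subseteq\mathbb R$ is a Borel set coded in $V$ and algebraically independent over $\mathbb Q$, then $P\setminus S$ is algebraically independent over $\mathbb Q(S)$.*

*(b) Either $S=\mathbb R$, or some perfect set is algebraically independent over $\mathbb Q(S)$.*

*(c) The second alternative holds if $I$ is finite or countably infinite, each $V_{\{i\}}$ contains a real outside $V$, and $\mathcal A=\mathcal P(I)^V\setminus\{I\}$.*

Perfect sets are understood to be nonempty, so they have size $\mathfrak c$. Schilhan's theorem therefore follows from (c) for kind (P) and finite $I$. The case of infinite $I$ is not a formal consequence of the finite case, since $\mathbb R$ can be an increasing union of subfields over each of which it has transcendence degree $\mathfrak c$.

**Theorem 2.** *Let $G$ be an independent system with index set $n\ge2$, and let $r_i\in\mathbb R^{V[G_i]}\setminus V$ for $i<n$. If $\Lambda\subseteq\mathbb R^V$ is linearly independent over $\mathbb Q$, then the numbers*
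$$e^{\lambda r_0r_1\cdots r_{n-1}}\qquad(\lambda\in\Lambda)$$
*are algebraically independent over $\mathbb Q\big(\bigcup_{a\subsetneq n}\mathbb R^{V_a}\big)$. In particular, $e^{r_0\cdots r_{n-1}}$ is transcendental over this field.*

In the original setting of [FS], no independence between the models is needed.

**Theorem 3.** *Let $c$ be a Cohen real over $V$. Let $\langle y_i:i<\omega\rangle\in V[c]$ be any sequence of subsets of $\omega$ such that $V[y_i]\ne V[c]$ for all $i$. Then in $V[c]$ some perfect set is algebraically independent over $\mathbb Q\big(\bigcup_{i<\omega}\mathbb R^{V[y_i]}\big)$.*

Every model between $V$ and $V[c]$ has the form $V[y]$ with $y\subseteq\omega$. This follows from [J, Lemma 15.43], because complete subalgebras of the Cohen algebra have countable dense subsets. So Theorem 3 covers arbitrary proper intermediate models.

For two models, a topological condition can replace forcing entirely.

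**Theorem 4.** *Let $V,M,M'$ be inner models of $W$ with $V\subseteq M\cap M'$, and suppose neither $M$ nor $M'$ contains all reals of $W$. Assume:*

*(∗) Every compact subset of any $\mathbb R^d$ that is coded in $M'$ and contains a point of $M$ also contains a point of $V$.*

*Then in $W$ some perfect set is algebraically independent over $\mathbb Q(\mathbb R^M\cup\mathbb R^{M'})$.*

Condition (∗) holds for mutually generic extensions. It also holds when $M\supseteq V$ is arbitrary and $M'=V[r]$ with $r$ random over $M$. Both facts are checked in Section 6. For other weakenings of mutual genericity, see Zapletal [Z].

The last theorem shows that (∗) cannot be dropped, and that Theorem 3 fails for random forcing.

**Theorem 5.** *Let $r$ be a random real over $V$. There are $x,y\in V[r]$, each random over $V$, such that $V[x]\ne V[r]$, $V[y]\neq V[r]$, and*
$$\mathbb R^{V[r]}=\mathbb R^{V[x]}+\mathbb R^{V[y]}.$$

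**Sources of ideas.** Copying generics along a grid and comparing $N^n$ with $N^{n-1}$ is the method of [S], where it is combined with a Sard-type lemma. We count transcendence degrees instead, and apply the count to arbitrary names. Lemma 8 is De Bondt's argument [FS, Proposition 2.4]. The idea behind Lemma 11, approximating the parameters while leaving a generic choice open, comes from [FS], where it relies on the product structure.

## 2. Preliminaries

We speak of generics over $V$ in the usual way, and reinterpret coded Borel sets and functions in larger models.

By a theorem going back to von Neumann [N] (see also Mycielski [M]), there is a Cantor set $P_*\subseteq\mathbb R$ that is algebraically independent over $\mathbb Q$. Fix such a set and a homeomorphism $\nu:2^\omega\to P_*$, both coded in $V$. Algebraic independence of a Borel set is a $\Pi^1_1$ property of its code, so it is absolute.

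Suppose $x\in2^\omega$ belongs to no member of some family of models containing $V$. Then
$$\{\nu(x\oplus t):t\in2^\omega\}\tag{1}$$
is a perfect subset of $P_*$ disjoint from all these models. Indeed, $x$ can be recovered from $\nu(x\oplus t)$ and the code of $\nu$.

We use two standard facts about independent systems. First, grouping the coordinates along a finite partition of $I$ in $V$ gives a system of the same kind with a finite index set. Second,
$$\mathbb R^{V_a}\cap\mathbb R^{V_b}=\mathbb R^{V_{a\cap b}}.\tag{2}$$

For kind (P), equation (2) holds because $V_a$ and $V_b$ are mutually generic over $V_{a\cap b}$.

For kind (M), the point $G{\restriction}(b\setminus a)$ is random over $V_a$, by the Fubini theorem for random points [K]. Write a real $z\in V_b$ as $g(G{\restriction}(b\setminus a))$, where $g$ is a Baire function coded in $V_{a\cap b}$. If also $z\in V_a$, then $g^{-1}\{z\}$ is not null. So $z$ is one of the countably many atoms of the distribution of $g$, and these all lie in $V_{a\cap b}$.

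## 3. Proof of Theorem 1

Let $G$ be an independent system with finite index set $I$. Let $\emptyset\ne b\subseteq I$ and $1\le N<\omega$. Put
$$I^*=(I\times\{0\})\cup(b\times N),\qquad \Sigma=\{\sigma:I\to N\mid \sigma(i)=0\text{ for all }i\notin b\}.$$
Form the forcing of the same kind with index set $I^*$ whose $(i,k)$-th factor is a copy of the $i$-th original factor. We call a $V$-generic $H$ for this forcing a **$(b,N)$-grid**.

For each $\sigma\in\Sigma$, the sequence $H^\sigma=\langle H_{i,\sigma(i)}:i\in I\rangle$ is $V$-generic for the original forcing. We write $z^\sigma$ for the value of a name $\dot z$ under $H^\sigma$. The grid **passes through** a condition $p$ if $p$ belongs to the generic filter $H^\sigma$ for every $\sigma\in\Sigma$.

**Lemma 6.** *For every condition $p$, some $(b,N)$-grid passes through $p$.*

*Proof.* For kind (P), force below the condition that has $p(i)$ in every coordinate $(i,k)$.

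For kind (M), $p$ is a set of positive measure. Approximating it by finite disjoint unions of boxes, we find a box $B=\prod_{i\in I}B_i$ with $\mu(B\setminus p)<\mu(B)/|\Sigma|$. Condition on the event that coordinate $(i,k)$ lies in $B_i$ for all $(i,k)\in I^*$. For each $\sigma$, the corresponding projection then misses $p$ with probability less than $1/|\Sigma|$. So the event that all these projections lie in $p$ has positive measure. Force below that event. ∎

Put
$$F_b=\mathbb Q\Big(\bigcup_{i\in b}\mathbb R^{V_{I\setminus\{i\}}}\Big).$$

**Lemma 7.** *Let $\dot z_1,\dots,\dot z_m$ be names for reals, and let $p\in G$. Suppose that for every $N$ and every $(b,N)$-grid through $p$, the family $(z_j^\sigma)_{1\le j\le m,\ \sigma\in\Sigma}$ is algebraically independent over $\mathbb Q$. Then $\dot z_1^G,\dots,\dot z_m^G$ are algebraically independent over $F_b$.*

*Proof.* Suppose not, and write $z_j=\dot z_j^G$. Then there are reals $u_1,\dots,u_d$, with $u_l\in V_{I\setminus\{i_l\}}$ and $i_l\in b$, such that
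$$\operatorname{trdeg}\big(\mathbb Q(\bar u,\bar z)/\mathbb Q(\bar u)\big)\le m-1.$$
Choose a name $\dot u_l$ for $u_l$ that uses only the coordinates in $I\setminus\{i_l\}$. Let $q\le p$ force the displayed inequality. Take $N>d$ and a $(b,N)$-grid $H$ through $q$, and work in $V[H]$.

The real $u_l^\sigma$ does not depend on $\sigma(i_l)$. Hence all the $u_l^\sigma$ together generate a field of transcendence degree at most $dN^{|b|-1}$. Adjoining each tuple $\bar z^\sigma$ raises the degree by at most $m-1$. The total is therefore at most
$$dN^{|b|-1}+(m-1)N^{|b|}<mN^{|b|}.$$
This contradicts the algebraic independence of the $mN^{|b|}$ numbers $z_j^\sigma$. ∎

*Proof of Theorem 1.* (a) Suppose the claim fails. Then there are a finite nonempty $\mathcal A_0\subseteq\mathcal A$ and a finite $Z\subseteq P\setminus S$ such that $Z$ is algebraically dependent over
$$F=\mathbb Q\Big(\bigcup_{a\in\mathcal A_0}\mathbb R^{V_a}\Big).$$
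Take $Z$ minimal with this property. Group the coordinates by the atoms of the finite Boolean algebra generated by $\mathcal A_0$. We may thus assume that $I$ is finite.

By (2), every real $z$ has a **support**, the least $a\subseteq I$ with $z\in V_a$. Let $b$ be maximal under inclusion among the supports of elements of $Z$. Let $Z_b=\{z_1,\dots,z_m\}$ consist of the elements of $Z$ with support $b$.

No $a\in\mathcal A_0$ contains $b$, because $Z\cap S=\emptyset$. In particular $b\neq\emptyset$. By maximality, no support of an element of $Z\setminus Z_b$ contains $b$. Therefore
$$F(Z\setminus Z_b)\subseteq F_b.$$
By minimality, $Z\setminus Z_b$ is algebraically independent over $F$. To reach a contradiction, it suffices to show that $Z_b$ is algebraically independent over $F_b$.

Choose names $\dot z_j$ and a condition $p\in G$ forcing that they are distinct elements of $P$, each with support $b$. Let $H$ be a $(b,N)$-grid through $p$. We claim that the numbers $z_j^\sigma$ are pairwise distinct.

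For a fixed $\sigma$ this is forced by $p$. Suppose $z_j^\sigma=z_{j'}^\tau$ and $\sigma(i)\ne\tau(i)$. Then $i\in b$. The common value lies in $V[H^\sigma]\cap V[H^\tau]$. By (2) for the system $H$, it lies in $V[H^\sigma{\restriction}(I\setminus\{i\})]$. This is impossible, since $p$ forces that $i$ belongs to the support of $\dot z_j$.

So the $z_j^\sigma$ are distinct elements of $P$, and hence are algebraically independent over $\mathbb Q$. Lemma 7 shows that $Z_b$ is algebraically independent over $F_b$.

(b) If $S\ne\mathbb R$, some $x\in2^\omega$ lies in no $V_a$ with $a\in\mathcal A$. The set (1) is then a perfect subset of $P_*\setminus S$, and (a) applies.

(c) In $V[G]$ choose $x_i\in(2^\omega\cap V_{\{i\}})\setminus V$ for each $i\in I$, and let $x\in 2^\omega$ code the sequence of the $x_i$. If $i\notin a$, then $x_i\notin V_a$ by (2), so $x\notin V_a$. Thus $S\neq\mathbb R$. ∎

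## 4. Proof of Theorem 2

**Lemma 8** (De Bondt). *Let $M$ be a model and let $r\notin M$ be a real in a larger model. If $\alpha_1,\dots,\alpha_l\in\mathbb R^M$ are linearly independent over $\mathbb Q$, then $e^{\alpha_1r},\dots,e^{\alpha_lr}$ are algebraically independent over $\mathbb R^M$.*

*Proof.* A nontrivial relation would make $r$ a zero of a nonempty finite sum $f(x)=\sum_j a_je^{\beta_jx}$, with nonzero $a_j\in\mathbb R^M$ and distinct $\beta_j\in\mathbb R^M$. This is a nonzero analytic function, so $r$ is a simple zero of $f^{(k)}$ for some $k\ge0$.

On some closed rational interval around $r$, the function $f^{(k)}$ is strictly monotone and changes sign. By the intermediate value theorem in $M$, it has a zero in that interval belonging to $M$. This zero is $r$, a contradiction. ∎

*Proof of Theorem 2.* Fix distinct $\lambda_1,\dots,\lambda_m\in\Lambda$. Choose a name $\dot r_i$ for $r_i$ in the $i$-th factor, and choose $p\in G$ forcing $\dot r_i\notin V$ for all $i$. We apply Lemma 7 with $b=n$ and with names $\dot z_j$ for $\exp(\lambda_j\dot r_0\cdots\dot r_{n-1})$.

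Let $H$ be an $(n,N)$-grid through $p$. Let $r_{i,k}$ be the value of $\dot r_i$ under $H_{i,k}$, and put $M_{i,k}=V[H{\restriction}(I^*\setminus\{(i,k)\})]$. By (2), $r_{i,k}\notin M_{i,k}$, whereas every other $r_{i',k'}$ belongs to $M_{i,k}$. The reals of a model are relatively algebraically closed in $\mathbb R$. Hence the $r_{i,k}$ are algebraically independent over $\mathbb R^V$.

It follows that the $mN^{n-1}$ numbers
$$\lambda_j\,r_{1,k_1}\cdots r_{n-1,k_{n-1}}\qquad(1\le j\le m;\ k_1,\dots,k_{n-1}<N)$$
are linearly independent over $\mathbb Q$. They belong to $M_{0,k}$ for every $k<N$.

Fix $k$ and apply Lemma 8 with $r=r_{0,k}$. It shows that the numbers $z_j^\sigma$ with $\sigma(0)=k$ are algebraically independent over $\mathbb R^{M_{0,k}}$. This field contains every $z_j^\tau$ with $\tau(0)\ne k$. As $k$ was arbitrary, the whole family $(z_j^\sigma)$ is algebraically independent over $\mathbb Q$. Lemma 7 completes the proof. ∎

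## 5. Proof of Theorem 3

We use $2^{<\omega}$ as Cohen forcing. Let $\mathbb B$ be the regular open algebra of $2^\omega$, and let $[s]$ be the basic clopen set determined by $s$. In this section $G$ denotes the generic filter on $\mathbb B$.

Choose in $V$ a sequence of names $\dot y_i$ for the $y_i$. Some initial segment of $c$ forces $\dot c\notin V[\dot y_i]$ for all $i$. By working below it, we may assume that the trivial condition forces this.

Let $\mathbb B_i$ be the complete subalgebra generated by the Boolean values $\|k\in\dot y_i\|$, $k<\omega$. Then $V[\dot y_i^G]=V[G\cap\mathbb B_i]$ for every generic $G$ [J, Lemma 15.40]. In particular, each real of $V[y_i]$ has a $\mathbb B_i$-name. Define
$$h_i(b)=\bigwedge\{a\in\mathbb B_i:b\le a\}.$$
The map $h_i$ preserves joins, vanishes only at $0$, and satisfies
$$h_i(a\wedge b)=a\wedge h_i(b)\qquad(a\in\mathbb B_i).$$
The countable set $D_i=\{h_i([s]):s\in2^{<\omega}\}$ is dense in $\mathbb B_i\setminus\{0\}$.

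The next three lemmas take place in $V$.

**Lemma 9.** *For all $t\in2^{<\omega}$ and $k<\omega$ there is $t'\supseteq t$ such that $h_i([t]-[t'])=h_i([t])$ for every $i\le k$.*

*Proof.* Fix $i$ and $b>0$. We first find $0<b'\le b$ with $h_i(b-b')=h_i(b)$.

There is $e\le b$ such that $a=h_i(e)\wedge h_i(b-e)$ is nonzero. Otherwise $e=b\wedge h_i(e)$ for all $e\le b$. Every generic $G$ containing $b$ would then satisfy
$$G=\{e\in\mathbb B:h_i(e\wedge b)\in G\}\in V[G\cap\mathbb B_i],$$
contrary to our assumption.

Put $b'=e\wedge a$. Then $h_i(b')=a\neq0$ and $h_i(b-b')\ge h_i(b-e)\ge a$. Hence $h_i(b)=h_i(b')\vee h_i(b-b')=h_i(b-b')$.

Applying this repeatedly, choose $[t]=b_0\ge b_1\ge\dots\ge b_{k+1}>0$ with $h_i(b_i-b_{i+1})=h_i(b_i)$. Since $h_i$ preserves joins, $h_i([t]-b_{i+1})=h_i([t])$. Any $t'$ with $[t']\le b_{k+1}$ now works. ∎

The next lemma produces a nowhere dense tree inside which we can still meet the dense subsets of every $\mathbb B_i$.

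**Lemma 10.** *For every $p\in2^{<\omega}$ there is a nonempty closed nowhere dense set $K\subseteq[p]$ whose tree $T=\{s:[s]\cap K\ne\emptyset\}$ has the following property. If $s\in T$, $i<\omega$, and $\Delta$ is dense in $\mathbb B_i\setminus\{0\}$, then some $s'\in T$ extends $s$ and has $[s']$ below an element of $\Delta$.*

*Proof.* Enumerate $2^{<\omega}$ as $(t_k)_{k<\omega}$. Enumerate $2^{<\omega}\times\bigcup_iD_i$ as $(s_k,a_k)_{k<\omega}$, with every pair occurring infinitely often. We construct clopen sets $[p]=O_0\supseteq O_1\supseteq\cdots$ and natural numbers $n_0<n_1<\cdots$ such that
$$h_i([s]\wedge O_{k+1})=h_i([s]\wedge O_k)\quad\text{whenever }i\le k\text{ and }|s|\le n_k.\tag{3}$$

Given $O_k$, do the following.

1. If $[s_k]\wedge O_k\wedge a_k\ne0$, choose $s_k'\supseteq s_k$ with $[s'_k]\le O_k\wedge a_k$.
2. Choose $n_k$ larger than all earlier $n_j$, and at least $|s_k'|$ if $s_k'$ is defined.
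3. If $[t_k]\cap O_k=\emptyset$, put $O_{k+1}=O_k$. Otherwise choose $t\supseteq t_k$ with $|t|\ge n_k$ and $[t]\subseteq O_k$. Take $t'$ from Lemma 9 and put $O_{k+1}=O_k\setminus[t']$.

If $|s|\le n_k$, the set $[t]$ in step 3 is either disjoint from $[s]$ or contained in $[s]\cap O_k$. So (3) follows from Lemma 9 and preservation of joins.

Let $K=\bigcap_kO_k$. Step 3 makes $K$ nowhere dense. By compactness and (3) for $i=0$, if $|s|\le n_k$ and $[s]\cap O_k\neq\emptyset$, then $s\in T$. Thus $K\neq\emptyset$, and every $s_k'$ that was defined belongs to $T$.

Now let $s\in T$, $i$ and $\Delta$ be given. By (3), $h_i([s]\wedge O_k)$ has a constant nonzero value $w$ for all large $k$. Choose $a\in D_i$ below $w$ and below an element of $\Delta$. Take a large $k$ with $(s_k,a_k)=(s,a)$. Then
$$h_i([s]\wedge O_k\wedge a)=w\wedge a\ne0.$$
So $s'_k$ was defined, and it is the required extension. ∎

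Call a finite tuple of names for reals **admissible** if each entry is a $\mathbb B_i$-name for some $i$, which may depend on the entry. On $\mathbb R^d$ we use the maximum norm.

**Lemma 11.** *For every $p\in2^{<\omega}$ there is a name $\dot\ell$ for a natural number with the following property. For every admissible $d$-tuple $\dot u$ and every rational $\delta>0$, there is $v\in\mathbb Q^d$ such that, for each $l<\omega$, some $q\supseteq p$ forces*
$$\|\dot u-v\|<\delta\quad\text{and}\quad\dot\ell=l.$$

*Proof.* Take $K$ and $T$ from Lemma 10. Let $E$ be the set of minimal sequences outside $T$. It is a maximal antichain, because $K$ is nowhere dense.

Every $s\in T$ has infinitely many extensions in $E$, since otherwise $[s]\cap K$ would be nonempty and open. By listing the pairs $(s,l)\in T\times\omega$ and using a new element of $E$ for each, we obtain $\chi:E\to\omega$ such that every $s\in T$ has extensions in $E$ of every colour. Let $\dot\ell$ name the colour of the unique element of $E$ that is an initial segment of $\dot c$.

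Let $\dot u$ and $\delta$ be given. If $\dot u_j$ is a $\mathbb B_i$-name, the conditions forcing $|\dot u_j-v_j|<\delta$ for some specific rational $v_j$ are dense in $\mathbb B_i\setminus\{0\}$. Start from $p\in T$ and apply Lemma 10 once for each entry of $\dot u$. This gives $s\in T$ extending $p$ and $v\in\mathbb Q^d$ with $s\Vdash\|\dot u-v\|<\delta$. For any $l$, take $q\in E$ extending $s$ with $\chi(q)=l$. ∎

*Proof of Theorem 3.* A **$k$-scheme** is a family $J=(J_\eta)_{\eta\in2^k}$ of pairwise disjoint nondegenerate closed rational intervals of length at most $2^{-k}$. A **refinement** of $J$ is a $(k+1)$-scheme $J'$ with $J'_\eta\subseteq J_{\eta\restriction k}$ for all $\eta$. In $V$, enumerate the refinements of each scheme $J$ as $J[l]$, $l<\omega$. Also enumerate $2^{<\omega}$ as $(p_k)_{k<\omega}$, with each condition occurring infinitely often.

We define names $\dot J^k$ for $k$-schemes by recursion. Let $\dot J^0$ name the scheme consisting of $[0,1]$. Given $\dot J^k$, choose $p_k'\supseteq p_k$ deciding it. Let $\dot\ell_k$ be the name that Lemma 11 gives for $p_k'$, and let $\dot J^{k+1}$ name $\dot J^k[\dot\ell_k]$. In $V[c]$, the set
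$$Q=\bigcap_k\bigcup_{\eta\in2^k}J^k_\eta$$
is perfect. We show that it is algebraically independent over the field in the theorem.

Suppose not. Clearing denominators, we obtain a polynomial $f\in\mathbb Z[U_1,\dots,U_d,Z_1,\dots,Z_m]$, a tuple $u$ with entries in $\bigcup_i\mathbb R^{V[y_i]}$, and distinct $z_1,\dots,z_m\in Q$, such that $f(u,z)=0$ but $f(u,\cdot)$ is not the zero polynomial.

Choose a closed rational box $C\ni u$ on which some coefficient of $f$, viewed as a polynomial in $Z$, never vanishes. Choose $k_0$ so that the $z_j$ lie in different intervals of $J^{k_0}$. Take an admissible tuple $\dot u$ naming $u$, names $\dot z$ for $z$, and a condition $p$ forcing:

* $\dot u\in C$ and $f(\dot u,\dot z)=0$;
* the $\dot z_j$ belong to $\dot Q$ and lie in different intervals of $\dot J^{k_0}$.

Pick $k\ge k_0$ with $p_k=p$, and let $J$ be the value of $\dot J^k$ decided by $p'_k$.

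Work in $V$. Let $X_l\subseteq\mathbb R^m$ be the compact set of tuples whose entries lie in pairwise different intervals of $J[l]$. The sets
$$Y_l=\{u'\in\mathbb R^d: f(u',\cdot)\text{ has no zero on }X_l\}$$
are open. We claim that they cover $C$.

Let $u'\in C$. Choose distinct points $\xi_\eta\in\operatorname{int}J_{\eta\restriction k}$, for $\eta\in2^{k+1}$, such that $f(u',\cdot)$ is nonzero at every injective $m$-tuple of these points. This is possible because the zero sets of finitely many nonzero polynomials cannot cover an open box. Sufficiently small rational intervals around the $\xi_\eta$ form a refinement $J[l]$ with $u'\in Y_l$. This proves the claim.

By compactness there is a rational $\delta>0$ such that every subset of $C$ of diameter at most $2\delta$ lies in a single $Y_l$. Apply the property of $\dot\ell_k$ to $\dot u$ and $\delta$, obtaining $v\in\mathbb Q^d$. Choose $l$ with
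$$C_v:=\{u'\in C:\|u'-v\|\le\delta\}\subseteq Y_l.$$
Then choose $q\supseteq p_k'$ forcing $\|\dot u-v\|<\delta$ and $\dot\ell_k=l$.

The integer polynomial $f$ has no zero on $C_v\times X_l$. This set is a finite union of closed rational boxes, so the statement is absolute. But $q$ forces that $(\dot u,\dot z)$ is such a zero. This is a contradiction. ∎

## 6. Proof of Theorem 4

We use a standard fact about fields.

(†) *If $A$ is algebraically independent over a field $K$ and $v$ is a finite tuple, there is a finite $A_0\subseteq A$ such that $A\setminus A_0$ is algebraically independent over $K(v)$.*

To see this, choose a finite $A_0\subseteq A$ minimizing the transcendence degree of $v$ over $K(A_0)$. By additivity of transcendence degree, every finite $Z\subseteq A\setminus A_0$ has transcendence degree $|Z|$ over $K(A_0,v)$.

Now let $M_0\supseteq V$ be an inner model of $W$, and let $v$ be a tuple of reals in $M_0$. Apply (†) in $M_0$ with $A=P_*$ and $K=\mathbb Q$. For the resulting $A_0$, the conclusion is $\Pi^1_1$, so it holds in $W$. As $v$ was arbitrary,
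$$P_*\setminus M_0\text{ is algebraically independent over }\mathbb R^{M_0}.\tag{4}$$

*Proof of Theorem 4.* Work in $W$. Take $x_0\in2^\omega\setminus M$ and $x_1\in2^\omega\setminus M'$. Then $x_0\oplus x_1$ lies in neither model. By (1), it suffices to show that $P_*\setminus(M\cup M')$ is algebraically independent over $\mathbb Q(\mathbb R^M\cup\mathbb R^{M'})$.

Let $f$ be an integer polynomial with $f(u,v,z)=0$. Here $u\in M$ and $v\in M'$ are tuples of reals, and $z_1,\dots,z_m$ are distinct elements of $P_*\setminus(M\cup M')$. We must show that $f(u,v,\cdot)$ is the zero polynomial.

Put $K=\mathbb R^V$, and write
$$f(U,v,Z)=\sum_\beta e_\beta\, g_\beta(U,Z),$$
where the finitely many $e_\beta\in K(v)$ are linearly independent over $K$, and $g_\beta\in K[U,Z]$. By (4), the set $A=(P_*\cap M')\setminus V$ is algebraically independent over $K$. Take $A_0$ from (†) for $A$, $K$ and $v$. No $z_j$ lies in $A_0$, since $A_0\subseteq M'$.

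Take a small closed rational box $B\times I_1\times\dots\times I_m$ around $(u,z)$, where the intervals $I_j$ are pairwise disjoint and miss $A_0$. The set
$$\Big\{u'\in B:\ \exists z'\in\prod_j(P_*\cap I_j)\ \ f(u',v,z')=0\Big\}$$
is compact, is coded in $M'$, and contains $u$. By (∗) it contains some $u'\in V$. By absoluteness there is a corresponding $z'$ in $M'$.

The entries of $z'$ outside $K$ are distinct elements of $A\setminus A_0$, so they are algebraically independent over $K(v)$. Hence the $e_\beta$ remain linearly independent over $K(z')$. From $f(u',v,z')=0$ we obtain $g_\beta(u',z')=0$ for every $\beta$.

The box can be taken arbitrarily small, so $g_\beta(u,z)=0$ by continuity. By (4) for $M$, each $g_\beta(u,\cdot)$ is the zero polynomial. Therefore so is $f(u,v,\cdot)$. ∎

**Condition (∗) for mutually generic extensions.** Let $M=V[G]$ and $M'=V[H]$. Suppose $(p,q)\in G\times H$ forces $\dot u\in\dot C$, where $\dot u$ is a name in the first factor and $\dot C$ is a name for a compact set in the second. In $V$, choose $p\ge p_0\ge p_1\ge\cdots$ and rational points $v_k$ with $p_k\Vdash\|\dot u-v_k\|\le2^{-k}$. Then $q$ forces $\operatorname{dist}(v_k,\dot C)\le2^{-k}$ for all $k$. So the ground-model point $\lim_kv_k$ belongs to $\dot C^H$.

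**Condition (∗) for a random real.** Let $r$ be random over $M$, and let $M'=V[r]$. A compact set coded in $M'$ has the form $C_r$, for a Borel map $s\mapsto C_s$ coded in $V$. If $C_r$ has no point in $V$, some condition $B\ni r$ forces this. Then $V$ satisfies
$$\forall u\quad\mu\{s\in B:u\in C_s\}=0.$$
This statement is $\Pi^1_1$, so it holds in $M$. Since $r$ is random over $M$, the set $C_r$ has no point in $M$.

## 7. Proof of Theorem 5

Using a measure isomorphism coded in $V$, regard $r=(r_0,r_1,\dots)$ as a random point of $[0,1)^\omega$ with product Lebesgue measure $\mu$. Let $\mathcal C$ be the countable algebra generated by the sets $\{s:s_k<q\}$, for $k<\omega$ and $q\in\mathbb Q$. Every Borel set can be approximated in measure by members of $\mathcal C$.

In $V$, list as $(f_k)_{k\ge1}$ all functions $q\mathbf 1_B$ with $q\in\mathbb Q\cap[0,1)$ and $B\in\mathcal C$. By inserting zero functions, arrange that $f_k$ depends only on the coordinates below $k$. Define $x=(x_k)_{k\ge1}$ and $y=(y_k)_{k\ge1}$ by
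$$x_k=r_k,\qquad y_k=\big(r_k+f_k(r)\big)\bmod 1.$$

Conditionally on $r_0,\dots,r_{k-1}$, the variable $y_k$ is uniformly distributed. So the map $r\mapsto(r_0,y_1,y_2,\dots)$ preserves $\mu$. Thus both $(r_0,x)$ and $(r_0,y)$ are random over $V$. In particular $x$ and $y$ are random over $V$, and $r_0$ belongs to neither $V[x]$ nor $V[y]$.

It remains to decompose a real $z\in V[r]$. We may assume $z\in[0,1)$. Reading off its binary digits gives a sequence of Borel sets $(A_j)_{j\ge1}$, coded in $V$, with
$$z=\sum_{j\ge1}2^{-j}\mathbf 1_{A_j}(r).$$
In $V$, choose $B_j\in\mathcal C$ with $\mu(A_j\triangle B_j)<2^{-j}$, and choose $k_j$ with $f_{k_j}=(2/3)^j\mathbf 1_{B_j}$.

The difference $y_{k_j}-x_{k_j}$ is always rational. Moreover,
$$y_{k_j}-x_{k_j}=(2/3)^j\,\mathbf 1_{A_j}(r)\tag{5}$$
unless $r\in A_j\triangle B_j$ or $r_{k_j}\ge1-(2/3)^j$. These exceptional events form a sequence coded in $V$, and their measures are summable. By the Borel–Cantelli lemma and the randomness of $r$, equation (5) holds for all but finitely many $j$.

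Multiply (5) by $(3/4)^j$ and sum over $j$. The finitely many exceptional terms contribute a rational error. Hence, for some $q\in\mathbb Q$,
$$z=\Big(q-\sum_{j\ge1}(3/4)^jx_{k_j}\Big)+\sum_{j\ge1}(3/4)^jy_{k_j}.$$
Since the sequence $(k_j)$ belongs to $V$, the first summand lies in $V[x]$ and the second in $V[y]$. ∎
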